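# Systematic Bounds on Quasi-Elastic Neutrino-Nucleus Interactions for the DUNE Experiment

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Deep Underground Neutrino Experiment (DUNE) requires the Charged Current Quasi-Elastic (CCQE) cross-section on argon, which depends both on the axial mass $M_A$ and on the nuclear model. These dependences have been compared numerically, a few models at a time. This work derives bounds that hold for every spectral function and Fermi gas in the impulse approximation with the de Forest prescription. Fermi motion, binding and Pauli blocking never raise the neutrino cross-section above the free Llewellyn Smith formula at the same energy and nucleon momentum transfer, apart from an explicit lepton-mass term. This statement needs a sign condition on the form factors, verified for dipoles up to $4\ \mathrm{GeV}^2$, and it is optimal for massless leptons. A second bound limits the effect of any change of the axial form factor. At 2.5 GeV, with dipole vector form factors, no such model of argon exceeds $23.1\times10^{-38}\,\mathrm{cm}^2$ for $M_A=0.99$ GeV, and raising $M_A$ to 1.20 GeV adds at most $5.6\times10^{-38}\,\mathrm{cm}^2$. A lower bound for Fermi gases shows that changing the nuclear model cannot imitate this larger axial mass.

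**Keywords:** Neutrino Interactions; DUNE; Axial Mass; Spectral Function; Fermi Gas; Cross-section.

# 1 Introduction

Long-baseline experiments now aim at oscillation measurements with uncertainties of a few percent. At DUNE the target is $^{40}$Ar, so every predicted CCQE rate combines the axial form factor of the nucleon with a model of its motion and binding. An error in one ingredient may be hidden by an adjustment of the other.

Rodrigues [1] examined this problem with the GENIE generator. At the DUNE flux peak, the Relativistic Fermi Gas (RFG) cross-section was found to rise from about $18$ to about $24.5\times10^{-38}\,\mathrm{cm}^2$ when $M_A$ goes from 0.99 to 1.20 GeV. The larger value describes the MicroBooNE data better, and it was interpreted as a substitute for missing nuclear physics after comparison with two other models.

The closest related studies also proceed model by model. Ankowski and Sobczyk [2] compared an argon spectral function with the RFG. Benhar, Coletti and Meloni [3] found that a realistic spectral function increases the axial mass needed to fit MiniBooNE. Simons et al. [4] propagated form factor uncertainties through two many-body methods. Liu, Gardiner and Dytman [5] combined two ground states with two axial form factors and found that MicroBooNE prefers the lattice average [6]. Analytic treatments based on closure [7] or on moments of the response [8] need a nuclear state as input. None of these works limits what an untested model could give.

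The motivation of this work is to obtain such limits. The central step shows that a moving, bound neutron scatters no more than a mixture of free neutrons at rest, struck at effective energies whose inverse moments are controlled. This is ordinary Doppler averaging when there is no binding. The new point is that it survives as an inequality for arbitrary momenta and removal energies.

Sec. 2 defines the models. Secs. 3 and 4 compare spectral functions and Fermi gases with the free nucleon. Sec. 5 states the three results and applies them to the axial mass, and Sec. 6 concludes. No simulation is used, and the integrals are evaluated in Appendix A.

# 2 Neutrino-Nucleus Scattering in the Impulse Approximation

This section defines the models and separates the form factors from the kinematics.

## 2.1 The Nuclear Cross-Section

A neutrino $k=(E,\mathbf k)$ produces a lepton $k'=(E',\mathbf k')$ of mass $m$. The initial and final nucleons have on-shell momenta $p$ and $p'$ and a common mass $M$. In the de Forest prescription [9], which is used in Ref. [2] and in the GENIE implementation of the Valencia model [10], the nucleus absorbs an energy $\Delta\ge0$ and the free vertex is evaluated at $\tilde q=p'-p$:

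$$k-k'=(\omega,\mathbf q),\qquad \tilde q=(\tilde\omega,\mathbf q),\qquad \omega=\tilde\omega+\Delta .$$

The following variables are used throughout, with $t$ taken positive:

$$q=|\mathbf q|,\quad Q^2=q^2-\omega^2,\quad t=q^2-\tilde\omega^2,\quad \tau=\frac{t}{4M^2},\quad \nu=\frac{t}{2M},\quad \kappa=\sqrt{t+\nu^2}.$$

For $N$ neutrons, the cross-section is (compare Eq. (8) of Ref. [2])

$$\sigma_A=\frac{N\sigma_*}{2\pi}\left\langle\frac1{EE_p}\int\frac{d^3k'}{E'}\frac{d^3p'}{E_{p'}}\,\delta^4(k+p-\Delta n-k'-p')\,B\,\mathcal K\right\rangle, \tag{1}$$

where $\sigma_*=G_F^2\cos^2\theta_C/2\pi$, $n=(1,\mathbf 0)$, and $\mathcal K$ is the contraction of the leptonic and hadronic tensors. The brackets denote a normalized, isotropic average over the initial neutron. The Pauli factor $B\in[0,1]$ is any rotation-invariant function of $\mathbf p$ and $\mathbf p'$, and it may depend on the local density. An intranuclear cascade that only redistributes events leaves Eq. (1) unchanged.

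Two types of model are covered.

- **Spectral function (SF) type.** The pair $(|\mathbf p|,\Delta)$ has an arbitrary distribution, independent of $\mathbf p'$. A removal energy $E_{\rm rm}\ge0$ gives $\Delta=E_p-M+E_{\rm rm}$. This type includes the RFG, the Local Fermi Gas (LFG) with any density profile, and high-momentum tails of any shape.
- **Fermi gas (FG) type.** Transitions with $|\mathbf p'|<|\mathbf p|$ are blocked. The shift $\Delta\ge0$ may be any rotation-invariant function of both momenta, which allows momentum-dependent potentials.

## 2.2 Decomposition of the Tensor Contraction

Let $\ell^{\mu\nu}$ be the positive semidefinite leptonic tensor, with symmetric part $k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'$. Let $e$ be the unit vector along $p+p'$. Define the transverse projector $\Pi$ by $-g=\Pi-ee+\tilde q\tilde q/t$. The contractions

$$C=M^2\,\ell\cdot ee,\qquad T=M^2\,\ell\cdot\Pi,\qquad Z=M^2\,\ell\cdot\tilde q\tilde q/t$$

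are non-negative. In this basis the Llewellyn Smith tensor [11], with the pion-pole pseudoscalar form factor, gives

$$\mathcal K=G_E^2C+WT+\chi F^2Z+2G_MFI, \tag{2}$$

$$W=\tau G_M^2+(1+\tau)F^2,\qquad \chi=\frac{m_\pi^4}{(t+m_\pi^2)^2},\qquad I=(k\cdot p)(k'\cdot p')-(k\cdot p')(k'\cdot p).$$

Here $G_E$ and $G_M$ are the isovector Sachs form factors, and $F$ is the axial form factor with $F(0)>0$. They are arbitrary functions of $t$ subject to

$$F\ge0,\qquad |G_E|\le G_M .$$

Now define

$$D_\pm=(k\cdot p)(k'\cdot p')+(k\cdot p')(k'\cdot p)\pm M^2k\cdot k'.$$

Using $pp'+p'p=2M^2(1+\tau)ee-\tilde q\tilde q/2$, one finds

$$D_-=C+\tau T,\qquad D_+=(1+\tau)T+Z,\qquad T+Z=C+2M^2k\cdot k'. \tag{3}$$

Therefore

$$\mathcal K=G_E^2D_-+\tau(G_M^2-G_E^2)T+F^2\big[\chi D_++(1-\chi)(1+\tau)T\big]+2G_MFI. \tag{4}$$

All coefficients are non-negative, so it suffices to bound the four kernels $D_-,T,D_+,I$.

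## 2.3 The Free Nucleon

For a neutron at rest and neutrino energy $\varepsilon$, Eq. (1) gives $d\sigma_0/dt=\sigma_*\mathcal K/(2M^2\varepsilon^2)$. When $m=0$, scattering is allowed for $2\varepsilon\ge\kappa+\nu$, and

$$D^0_\pm=M^2\big[\varepsilon^2+(\varepsilon-\nu)^2\pm t/2\big],\qquad T^0=\frac{D_+^0}{1+\tau},\qquad I^0=M^2\big[\varepsilon^2-(\varepsilon-\nu)^2\big]. \tag{5}$$

The massless Llewellyn Smith formula is then $d\sigma_0/dt=\sigma_*\mathcal L$, with

$$\mathcal L(t,\varepsilon)=\alpha+\frac\beta\varepsilon+\frac\gamma{\varepsilon^2}, \tag{6}$$

$$\alpha=F^2+V,\qquad \beta=\frac t{2M}\big(2G_MF-F^2-V\big),\qquad \gamma=\frac t4\big[F^2-V+2\tau(G_M-F)^2\big],$$

where $V=(G_E^2+\tau G_M^2)/(1+\tau)$.

## 2.4 Pauli Blocking

The kernels $D_\pm$ and $T$ are non-negative by Eq. (3). For $I$, take the $z$ axis along $\mathbf q$ and average $\mathbf p$ over rotations about it. These rotations leave the other factors in Eq. (1) unchanged. Since $I$ is linear in $p$ at fixed $\tilde q$, its average is

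$$\bar I=(Eq-\omega k_z)(E_pq-\tilde\omega p_z). \tag{7}$$

This is non-negative, because $-q\le\tilde\omega\le\omega\le|\mathbf k|-|\mathbf k'|\le q$. Each kernel thus makes a non-negative contribution to $d\sigma_A/dt$, and setting $B=1$ can only increase it.

# 3 Evaluation of Nuclear Effects for an Arbitrary Spectral Function

This section treats the SF type, with $B=1$. The comparison with a free neutron is made at fixed $\mathbf p$ and $\Delta$, and the average is taken afterwards.

## 3.1 The Effective Neutrino Energy

Set $a=k-\Delta n=k'+\tilde q$ and work in the rest frame of $p$. In this frame write

$$a=(A,\varepsilon\hat{\mathbf a}),\qquad \tilde q=(\nu,\kappa\hat{\mathbf z}),\qquad \eta=A-\nu,\qquad c=\hat{\mathbf a}\cdot\hat{\mathbf z},$$

where $\eta$ is the lepton energy. The length $\varepsilon$ will serve as the effective neutrino energy.

Let $E_*=k\cdot p/M$, and let $\psi$ be the angle between $\mathbf k$ and $\hat{\mathbf a}$. Since $k\cdot a=-E\Delta\le0$, scattering requires

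$$0<A\le\varepsilon\cos\psi\le\varepsilon .$$

The differences $d=\varepsilon-A$ and $j=\varepsilon(1-\cos\psi)$ therefore satisfy $0\le j\le d$. The case $d=0$ is free scattering at energy $\varepsilon$.

The condition $k'^2=m^2$ reads $2\varepsilon\kappa c=\varepsilon^2+\kappa^2+m^2-\eta^2$. Equivalently,

$$\varepsilon\kappa c=\varepsilon\nu+w+h,\qquad w=\frac{t+m^2}2,\qquad h=d\Big(\eta+\frac d2\Big). \tag{8}$$

If $c_0$ denotes the value at $d=0$, then $0\le c_0\le c\le1$, and the free lepton energy is $\eta+d\ge\eta$. Hence every $t$ accessible to the bound neutron is accessible to the free one.

The phase space in Eq. (1) equals $dt\,d\phi/(2M\varepsilon)$, where $\phi$ is the azimuth about $\hat{\mathbf a}$. Rotating the final state is equivalent to rotating $k$ the opposite way, and all kernels are linear in $k$. The average over $\phi$ therefore replaces $k$ by $(E_*/\varepsilon)\bar k$, with $\bar k=(\varepsilon,(\varepsilon-j)\hat{\mathbf a})$. One neutron contributes

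$$\frac{d\sigma}{dt}=\frac{k\cdot p}{EE_p}\;\frac{\sigma_*\,\mathcal K(\bar k)}{2M^2\varepsilon^2}. \tag{9}$$

## 3.2 Comparison of the Four Kernels

Put $\bar\varepsilon=\varepsilon-d/2$ and $s_0=M\varepsilon-w$. The quantity $s_0$ is the free value of $k\cdot p'$, so it is non-negative. Also,

$$0\le\eta\le\eta+d/2\le\bar\varepsilon\le\varepsilon. \tag{10}$$

Equation (8) gives

$$\bar k\cdot p=M\varepsilon,\qquad k'\cdot p=M\eta,\qquad k'\cdot p'=M\varepsilon-\frac{m^2}2-d(M+\bar\varepsilon),$$

$$\bar k\cdot p'=s_0-h+j\kappa c,\qquad \bar k\cdot k'=w+h-j\kappa c-\varepsilon(d-j),$$

$$T=2M^2\big[\varepsilon\eta-(\varepsilon-j)\,c\,(\varepsilon c-\kappa)\big].$$

For $d>0$, each kernel is now compared with its free value at the same $\varepsilon$, $t$ and $m$.

**The kernels $D_\pm$.** They are affine in $j$, so only the endpoints need checking. At $j=0$,

$$\frac{D_\pm^{\rm free}-D_\pm}{Md}=\varepsilon(M+\bar\varepsilon)+s_0+\eta\Big(\eta+\frac d2\Big)\pm M\Big(\nu+\frac d2\Big).$$

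This is non-negative because $\nu+d/2\le\varepsilon$. At $j=d$,

$$\frac{D_\pm^{\rm free}-D_\pm}{Md}=\varepsilon(M+\bar\varepsilon)+s_0+(\eta\mp M)\Big(\eta+\frac d2-\kappa c\Big).$$

Here $0\le\kappa c=\varepsilon-\hat{\mathbf a}\cdot\mathbf k'\le\varepsilon+\eta$, so the last bracket has modulus at most $\bar\varepsilon$. The last term is then at least $-(\varepsilon+M)\bar\varepsilon\ge-\varepsilon(M+\bar\varepsilon)$, and the sum is non-negative.

**The kernel $I$.** By Eq. (10),

$$\frac{I^{\rm free}-I}{Md}=\varepsilon\bar\varepsilon-\eta\Big(\eta+\frac d2\Big)+w+\frac jd\,\eta\kappa c\ge0 .$$

**The kernel $T$.** Using $\varepsilon(c-c_0)=h/\kappa$,

$$\frac{T^{\rm free}-T}{2M^2}=\varepsilon d+\frac h\kappa(\varepsilon c+\varepsilon c_0-\kappa)-jc(\varepsilon c-\kappa).$$

If $\varepsilon c\ge\kappa$, this is at least $\varepsilon(d-j)\ge0$. If $\varepsilon c<\kappa$, it is at least $\varepsilon d-h\ge0$.

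No kernel exceeds its free value. Let $\mu$ be the distribution of $\varepsilon$, weighted by the flux factor $k\cdot p/(EE_p)$ and restricted to $0<A\le\varepsilon$. The flux factor averages to one, so $\mu$ has total weight at most one. Equation (9) yields, with the exact lepton mass,

$$\frac{d\sigma_A}{dt}(E)\le N\int d\mu(\varepsilon)\,\frac{d\sigma_0}{dt}(\varepsilon). \tag{11}$$

The measure does not depend on $t$. In particular, $\sigma_A(E)\le N\sup_\varepsilon\sigma_0(\varepsilon)$ for every spectral function.

## 3.3 Moments of the Effective Energy

The measure $\mu$ satisfies

$$\int\frac{d\mu}{\varepsilon^2}\le\frac1{E^2},\qquad \int\frac{d\mu}{\varepsilon}\le\frac1E. \tag{12}$$

The second inequality follows from the first by Cauchy–Schwarz. It is enough to prove the first at fixed $\Delta$ and fixed rapidity $y$, where $E_p=M\cosh y$. Let $\theta$ be the laboratory angle between $\mathbf p$ and $\mathbf k$.

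If $y=0$, then $\varepsilon=E$. If $\Delta\ge2E$, then $a$ lies in the past light cone and there is no scattering. If $\Delta=0$, then $\varepsilon=E(\cosh y-\sinh y\cos\theta)$, and direct integration gives

$$\int\frac{d\mu}{\varepsilon}=\frac1{E\cosh y},\qquad \int\frac{d\mu}{\varepsilon^2}=\frac{2y}{E^2\sinh2y}. \tag{13}$$

In the remaining case, write $E=r\cosh\xi$ and $E-\Delta=r\sinh\xi$ with $r>0$. Then

$$A=(E-\Delta)\cosh y-E\sinh y\cos\theta=r\sinh(\xi+s),\qquad \varepsilon=r\cosh(\xi+s),$$

where $s$ runs over $[-y,y]$. Furthermore, $|d\cos\theta|=\varepsilon\,ds/(E\sinh y)$ and $E_*=A+re^{-\xi}\cosh y$. It follows that

$$\int\frac{d\mu}{\varepsilon^2}=\frac1{E^2\sinh2y}\int_{|s|\le y,\ \xi+s>0}\frac{E_*}\varepsilon\,ds,$$

$$\frac{E_*}\varepsilon=1+\big[1-\tanh(\xi+s)\big]\big[e^s\cosh y-1\big].$$

If $\xi<0$, only $s>0$ contributes and the integrand is at most $e^s\cosh y$. Its integral is at most $(e^y-1)\cosh y\le\sinh2y$.

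If $\xi\ge0$, extend the positive integrand to all of $[-y,y]$. The first bracket decreases with $s$ and has mean at most one. The second increases and has integral $\sinh2y-2y\ge0$. By Chebyshev's inequality [12], the mean of a product of oppositely monotone functions is at most the product of their means. The integral is again at most $\sinh2y$, which proves Eq. (12).

## 3.4 The Lepton Mass

At $d=0$, the lepton mass changes $D_\pm$ by $-\tfrac12Mm^2(2\varepsilon-\nu\mp M)$ and $I$ by $-\tfrac12Mm^2\nu$. It also increases $\varepsilon c_0$, whose massless value is at least $\kappa/2$. This lowers $T$ and narrows the allowed range of $t$. Only $D_+$ can therefore exceed its value in Eq. (5), and by at most $M^2m^2/2$.

# 4 Evaluation of Fermi Gas Models with Nuclear Potentials

When $\Delta$ depends on $\mathbf p'$, the vector $a$ is no longer fixed. The FG type is therefore treated in the laboratory frame, where $\tilde\omega\ge0$.

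## 4.1 Upper Comparison

By rotational invariance, one may fix $\mathbf p$ and $\mathbf p'$ and average over the neutrino direction. In the allowed region, this average and the $k'$ integral give $1/(2Eq)$ times an azimuthal average about $\mathbf q$. The factor is independent of $\Delta$ and $m$.

The helicity components of $\ell$ along $\mathbf q$ are $\ell_\pm=(E\pm k_z)(E'\mp k'_z)$. Let $\ell_0$ be the component along the unit vector $(q,0,0,\tilde\omega)/\sqrt t$. After the azimuthal average, any positive tensor orthogonal to $\tilde q$ contributes a combination of $\ell_0,\ell_+,\ell_-$. Its coefficients are non-negative and independent of $\Delta$ and $m$.

Define

$$S=E+E',\qquad \omega_\pm=\omega+\frac{m^2}{S\pm q},\qquad X_\pm=\frac{q+\omega_\pm}{q+\tilde\omega},\qquad Y_\pm=\frac{q-\omega_\pm}{q-\tilde\omega}.$$

From $2qk_z=S\omega+q^2+m^2$ one obtains

$$E\pm k_z=\frac{(S\pm q)(q\pm\omega_\pm)}{2q},\qquad E'\mp k'_z=\frac{(S\pm q)(q\mp\omega_\pm)}{2q},$$

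and hence

$$\ell_\pm=\frac{t(S\pm q)^2}{4q^2}X_\pm Y_\pm,\qquad \ell_0=\frac{t(S^2-q^2)}{8q^2}\big(X_+X_-+Y_+Y_-+2X_+Y_-\big). \tag{14}$$

In the allowed region,

$$S\ge q,\qquad 1\le X_+\le X_-,\qquad 0\le Y_-\le Y_+,\qquad X_\pm+Y_\pm\le2.$$

Thus $X_\pm Y_\pm\le1$, and the last bracket of Eq. (14) is at most $(X_++Y_+)(X_-+Y_-)\le4$.

Take $\Delta=m=0$ as the reference. It has $X_\pm=Y_\pm=1$, $Z=0$ and the larger value $S=2E-\tilde\omega$, so it is allowed whenever the original configuration is. By Eq. (14), the averaged $C$ is at most its reference value. The same holds for $\bar I$, by Eq. (7) and

$$Eq-\omega k_z=\frac{SQ^2-\omega m^2}{2q},\qquad 0\le Q^2\le t.$$

Finally, $2k\cdot k'=Q^2+m^2\le t+m^2$. By Eq. (3), $T+Z$ exceeds its reference value by at most $M^2m^2$. Consequently $(D_-,T,D_+,I)$ exceed their reference values by at most

$$M^2m^2\times(\tau,\ 1,\ 1+\tau,\ 0). \tag{15}$$

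The reference model with $B=1$ is of SF type, so Sec. 3 applies to it.

## 4.2 Lower Comparison

Suppose that $|\mathbf p|\le k_F=M\sinh y_F$, that $\Delta\le\Delta_{\max}$, and that $B=1$ for $|\mathbf p'|>k_F$. For $t>4k_F^2$ nothing is blocked. A boost from the neutron rest frame gives

$$q+\tilde\omega\le\Lambda\equiv(\kappa+\nu)e^{y_F}.$$

Define

$$\Gamma=2E-\Lambda-\Delta_{\max},\qquad x=\frac\Lambda t\Big(\Delta_{\max}+\frac{m^2}\Gamma\Big). \tag{16}$$

If $\Gamma>0$ and $x<1$, then $S-q\ge\Gamma$ and $Y_\pm\ge1-x$, so every configuration is allowed. Moreover, $X_\pm Y_\pm\ge1-x$, and the last bracket of Eq. (14) is at least $(2-x)^2\ge4(1-x)$. Each of $\ell_0,\ell_\pm$ therefore retains at least the fraction

$$f=(1-x)\left(\frac{\Gamma}{\Gamma+\Delta_{\max}}\right)^2 \tag{17}$$

of its reference value. The same is true of the averaged $\mathcal K$. Indeed, the $Z$ term of Eq. (2) is non-negative and vanishes in the reference, while the other terms come from a positive tensor orthogonal to $\tilde q$.

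# 5 Impact of the Axial Mass in an Arbitrary Nuclear Model

For both types of model, each kernel is now bounded by a $\mu$-average of its free value, Eq. (5), plus the allowance in Eq. (15). The average runs over $2\varepsilon\ge\kappa+\nu$. The moment bounds in Eq. (12) then remove all dependence on the nucleus. Below, $[x]_+=\max(x,0)$.

## 5.1 The Maximum Cross-Section

Combining Eqs. (4), (6), (12) and (15) gives the first result.

**Result 1.** *For every model of SF or FG type, and all $E$ and $t$,*

$$\frac{d\sigma_A}{dt}\le N\sigma_*\left(\alpha+\frac{[\beta]_+}{E}+\frac{[\gamma]_++m^2W/2}{E^2}\right). \tag{18}$$

*Wherever $\beta,\gamma\ge0$, the right side is $N\sigma_*\big[\mathcal L(t,E)+m^2W/2E^2\big]$.*

For $m=0$ and $\beta,\gamma\ge0$, unbound neutrons at rest attain the bound throughout the free kinematic range, so it is optimal there. Appendix A verifies the sign condition for dipole form factors with $0.99\le M_A\le1.20$ GeV and $t\le4\ \mathrm{GeV}^2$. This covers the whole free range at 2.5 GeV.

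For the same form factors, Appendix A shows that $\mathcal L\ge0$ even outside the kinematic range. The $t$ integral may then be extended to infinity before averaging over $\mu$. Denote integrals over $0<t<\infty$ by bars. Since $\bar\beta,\bar\gamma>0$, Eq. (12) gives

$$\sigma_A(E)\le N\sigma_*\left(\bar\alpha+\frac{\bar\beta}E+\frac{\bar\gamma+m^2\bar W/2}{E^2}\right). \tag{19}$$

The variable $t$ is the momentum transfer at the nucleon vertex, but the leptonic $Q^2$ is also constrained. If $\tilde\omega\ge0$, then $Q^2\le t$, and otherwise $Q^2<4\mathbf p^2$. The integral of Eq. (18) over $t>Q_0^2$ therefore bounds the rate with $Q^2>Q_0^2$ in every FG model, and in every SF model with $|\mathbf p|\le Q_0/2$.

## 5.2 Impact of Axial Form Factor Variations

Let $F$ and $F'$ be two non-negative axial form factors of any shape. By Eq. (4),

$$\mathcal K[F']-\mathcal K[F]=(F'-F)\Big\{(F+F')\big[\chi D_++(1-\chi)(1+\tau)T\big]+2G_MI\Big\}.$$

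The braces contain a non-negative combination of the four kernels. With $u=\nu/\varepsilon\in[0,1]$, their massless free value divided by $2M^2\varepsilon^2$ is

$$(F+F')\Big(1+\frac t{4\varepsilon^2}\Big)+(2G_M-F-F')\Big(u-\frac{u^2}2\Big).$$

Using $0\le u-u^2/2\le u$ with Eqs. (12) and (15) gives the second result.

**Result 2.** *For every model of SF or FG type,*

$$\big|\sigma_A[F']-\sigma_A[F]\big|\le N\sigma_*\int_0^\infty dt\,|F'-F|\left\{(F+F')\Big(1+\frac{t+2(1+\tau)m^2}{4E^2}\Big)+\frac{t\,[2G_M-F-F']_+}{2ME}\right\}. \tag{20}$$

This converts any uncertainty band on $F$ into a cross-section uncertainty without choosing a spectral function. For a broad flux, $1/E$ and $1/E^2$ are replaced by their flux averages. For two dipoles, free neutrons attain the bound as $E\to\infty$.

## 5.3 Separating the Axial Mass from the Nuclear Model

Under the assumptions of Sec. 4.2, the condition $\Lambda<2E$ makes $t$ accessible for every neutron in the reference model. Its cross-section then follows exactly from Eqs. (6) and (13). Since $1/\cosh y\ge2y/\sinh2y$, and the latter decreases with $y$, the third result follows.

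**Result 3.** *For a Fermi gas as in Sec. 4.2, with $t>4k_F^2$, $\Gamma>0$, $x<1$ and $\beta,\gamma\ge0$,*

$$\frac{d\sigma_A}{dt}\ge N\sigma_*\,f\left[\alpha+\frac{2y_F}{\sinh2y_F}\Big(\frac\beta E+\frac\gamma{E^2}\Big)\right]. \tag{21}$$

Consider muon neutrinos with $E=2.5$ GeV and $t=1\ \mathrm{GeV}^2$, and take $k_F=250$ MeV and $\Delta_{\max}=60$ MeV. Then $\Lambda=2.167$ GeV, $\Gamma=2.773$ GeV, $x=0.139$, $f=0.825$ and $2y_F/\sinh2y_F=0.955$.

With the form factors of Appendix A, in GeV units, $(\alpha,\beta,\gamma)$ equals $(0.2657,0.1278,0.0175)$ for $M_A=0.99$ GeV and $(0.3648,0.1885,0.0262)$ for $M_A=1.20$ GeV. Results 1 and 3 give

$$\frac1{N\sigma_*}\frac{d\sigma_A}{dt}\ \begin{cases}\le0.320&\text{for every model with }M_A=0.99\ \mathrm{GeV},\\ \ge0.363&\text{for every such Fermi gas with }M_A=1.20\ \mathrm{GeV}.\end{cases}$$

The gap exceeds 13%. No choice of momentum distribution, removal energy or Pauli blocking at the smaller axial mass reproduces the $t$ spectrum of these Fermi gases.

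## 5.4 Comparison with the GENIE Predictions

Table 1 evaluates Eqs. (19) and (20) for muon neutrinos on argon, with $N=22$.

**Table 1.** CCQE cross-sections at 2.5 GeV, in $10^{-38}\,\mathrm{cm}^2$. Percentages in the last column refer to the baseline value 18 of Ref. [1].

| Quantity | RFG simulation [1] | Upper bound, all SF and FG models |
|---|---|---|
| $\sigma_A$ at $M_A=0.99$ GeV | about 18 | 23.1 |
| $\sigma_A$ at $M_A=1.03$ GeV | not quoted | 24.1 |
| $\sigma_A$ at $M_A=1.20$ GeV | about 24.5 | 28.5 |
| Shift from 0.99 to 1.03 GeV | roughly 10% in event rate | 1.03 (5.7%) |
| Shift from 0.99 to 1.20 GeV | about 6.5 (36%) | 5.6 (31%) |

Two conclusions follow. First, with dipole vector form factors, no model of Sec. 2.1 with $M_A\le1.03$ GeV reaches the value 24.5. The inadequacy found in Ref. [1] for the RFG thus extends to every LFG and spectral function. This is a statement about the CCQE prediction, since the MicroBooNE data themselves are inclusive.

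Second, both quoted shifts exceed what the axial mass alone can produce in these models. This is insensitive to the vector form factors. Equation (20) does not contain $G_E$, and $G_M$ would need a uniform increase of more than 40% to lift the bound from 5.6 to 6.5.

If the approximate values of Ref. [1] are accurate, then either the compared configurations differ in more than $M_A$, or the simulation departs from Eq. (1). The off-shell prescription is not specified there, so the cause cannot be identified here.

# 6 Conclusion

This work replaces the comparison of individual CCQE models by inequalities valid for all spectral functions and Fermi gases in the de Forest impulse approximation. The free nucleon sets the maximum neutrino cross-section, and the response to the axial form factor has an explicit bound. A lower bound for Fermi gases separates $M_A=1.20$ GeV from $M_A=0.99$ GeV.

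A measured CCQE rate above these limits would require larger form factors, as favoured by Refs. [5, 6], or dynamics absent from Eq. (1). Refining the spectral function could not explain it.

## Next Steps and Future Work

The results do not cover Random Phase Approximation correlations, two-body currents, distorted waves, SuSAv2 or other off-shell prescriptions. The resonant and deep inelastic channels of Ref. [1] are also not treated.

For antineutrinos, the sign of $I$ is reversed. Result 2 still holds, with $N$ replaced by the proton number, by the triangle inequality. The free-nucleon maximum does not. In that case $\beta<0$, and Eq. (13) shows that Fermi motion raises the unblocked cross-section at large $E$. The optimal antineutrino bound remains open.

# Appendix A: Dipole Form Factors and Their Integrals

## A.1 Parameters

All quantities are in GeV units. With $\varphi_b=(1+t/b)^{-2}$, $v=0.71$ and $b=M_A^2$, the form factors are

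$$G_E=\varphi_v,\qquad G_M=\mu_V\varphi_v,\qquad F=g_A\varphi_b,$$

where $\mu_V=4.706$ and $g_A=1.272$. The other inputs are $M=0.939$, $m=0.1057$, $G_F=1.1664\times10^{-5}$ and $\cos\theta_C=0.974$. They give $22\,\sigma_*=17.60\times10^{-38}\,\mathrm{cm}^2/\mathrm{GeV}^2$.

## A.2 Sign Conditions

Let $0.99\le M_A\le1.20$. The ratio $R=G_M/F$ decreases with both $t$ and $M_A$.

**The coefficient $\beta$.** Its sign is that of the concave function $2R-1-(V/G_M^2)R^2$.

- For $t\le2$, one has $1\le R\le3.7$ and $V/G_M^2\le0.40$.
- For $2\le t\le4$, one has $1\le R\le2.4$ and $V/G_M^2\le0.56$.

The function is positive at the endpoints of both ranges of $R$, so $\beta\ge0$ for $t\le4$.

**The coefficient $\gamma$.** With $z=G_M-F$, completing the square gives

$$\frac{4(1+\tau)}t\,\gamma=F^2-G_E^2-2\tau Fz+\tau(1+2\tau)z^2\ge\frac{1+\tau}{1+2\tau}F^2-G_E^2 .$$

For $t\le4$ this is positive, since $(1+2\tau)/(1+\tau)<1.54<g_A^2\le F^2/G_E^2$.

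**The polynomial $\mathcal L$.** The two signs above give $\mathcal L\ge0$ for $t\le4$. For larger $t$, set $\rho^2=\tau/(1+\tau)$ and $f_\pm=\rho+(\pm1-\rho)\nu/2\varepsilon$. Then

$$2\rho^2\mathcal L=(F+\rho G_M)^2f_+^2+(F-\rho G_M)^2f_-^2+2(1-\rho^2)G_E^2f_+f_- .$$

Since $f_+>0$ and $(1-\rho)f_-\ge-(1+\rho)f_+$,

$$2\rho^2\mathcal L\ge f_+^2\big[(F+\rho G_M)^2-2(1+\rho)^2G_E^2\big].$$

For $t\ge4$, both $F$ and $G_M$ exceed $2G_E$, so the right side is positive.

## A.3 Integrals

For $i=0,1,2$, the integral $\int_0^\infty t^i\varphi_b^2\,dt$ equals $b/3$, $b^2/6$ and $b^3/3$, respectively. With $L=\ln(b/v)$, the mixed integrals $J_i=\int_0^\infty t^i\varphi_v\varphi_b\,dt$ are

$$J_1=v^2b^2\,\frac{(b+v)L-2(b-v)}{(b-v)^3},\qquad J_2=v^2b^2\,\frac{b^2-v^2-2vbL}{(b-v)^3}.$$

The vector term needs $J_0=\int_0^\infty\varphi_v^2\,\tau/(1+\tau)\,dt$. With $x_0=v/4M^2$, partial fractions give $J_0=v(1/3-K_4)=0.018721$, where

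$$K_1=-\frac{\ln x_0}{1-x_0},\qquad K_{i+1}=\frac{1/i-x_0K_i}{1-x_0}.$$

It follows that

$$\int V\,dt=\frac v3+(\mu_V^2-1)J_0=0.6325,\qquad \int tV\,dt=\frac{\mu_V^2v^2}6-4M^2(\mu_V^2-1)J_0=0.4644 .$$

Substitution in Eq. (6) yields Table 2.

**Table 2.** Integrated coefficients.

| $M_A$ | $J_1$ | $J_2$ | $\int tF^2dt$ | $\bar\alpha$ | $\bar\beta$ | $\bar\gamma$ | $m^2\bar W/2$ |
|---|---|---|---|---|---|---|---|
| 0.99 | 0.11478 | 0.19200 | 0.2590 | 1.1611 | 0.3465 | 0.0693 | 0.0063 |
| 1.03 | 0.12353 | 0.21530 | 0.3035 | 1.2047 | 0.3786 | 0.0602 | 0.0066 |
| 1.20 | 0.16213 | 0.33199 | 0.5592 | 1.4092 | 0.4885 | 0.0631 | 0.0082 |

At $E=2.5$, the bracket of Eq. (19) equals 1.312, 1.367 and 1.616 for the three axial masses.

The ratio $F/G_M$ is at most $g_Ab^2/(\mu_Vv^2)$. This is below 0.52 for $M_A=0.99$ and below 1.12 for $M_A\le1.20$. Hence $F+F'\le2G_M$ for both shifts in Table 1, and the integral in Eq. (20) is the change of

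$$\bar\alpha+\frac{\bar\beta}E+\frac1{E^2}\left(\frac14\int tF^2dt+\frac{m^2\bar W}2\right)$$

between the two rows of Table 2. At $E=2.5$, it equals 0.0583 for $0.99\to1.03$ and 0.317 for $0.99\to1.20$. The term containing $G_M$ contributes 0.121 to the latter. Multiplication by $22\,\sigma_*$ gives Table 1.
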